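\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\LARGE The Threshold for Isolated Cliques in the Minimum Degree\\[0.2em] Kruskal--Katona Problem Is Quadratic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1em}

\begin{center}
\begin{minipage}{0.92\textwidth}
\small
\noindent\textbf{Abstract.} Fix $k>\ell\ge2$. Call a $k$-uniform hypergraph on $n$ vertices \emph{extremal} if it has the smallest $\ell$-shadow among those with minimum degree at least $\binom{t}{k-1}$. Liu, Lu and Zhao showed that some extremal hypergraph has an isolated copy of $K^k_{t+1}$ once $n$ exceeds a bound of order $t^\ell$. They conjectured that every extremal hypergraph has one once $n>Ct$. We reduce their bound to $O(t^2)$ and prove that this order is optimal for all $k>\ell\ge2$: for every large $t$ there is an $n\ge ct^2$ for which no extremal hypergraph has an isolated copy of $K^k_{t+1}$. In particular, the conjecture fails for every pair $(k,\ell)$. We also show that every extremal hypergraph has such a copy when $n>Ct^3$.
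\end{minipage}
\end{center}

\section{Introduction}

For a family $\mathcal F$ of sets of equal size, the \emph{$i$-shadow} $\partial_i\mathcal F$ consists of the $i$-element subsets of its members.

\begin{definition}
Let $X$ be linearly ordered. In the \emph{antilexicographic order} on $\binom Xj$, a set $A$ precedes $B$ if the largest element of $A\triangle B$ lies in $B$. \emph{Initial segments} always refer to this order.
\end{definition}

\begin{theorem}[Kruskal--Katona]\label{KK}
Let $\mathcal F\subseteq\binom Xj$ and $1\le i<j$.
\begin{enumerate}
\item[(i)] \cite{Kr,Ka} If $\mathcal I$ is the initial segment of size $|\mathcal F|$, then $\partial_i\mathcal I$ is an initial segment and $|\partial_i\mathcal F|\ge|\partial_i\mathcal I|$.
\item[(ii)] \cite{Lo} If $|\mathcal F|\ge\binom yj$ with $y\ge j$ real, then $|\partial_i\mathcal F|\ge\binom yi$. Equality holds only if $\mathcal F$ consists of all $j$-subsets of a $y$-set.
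\end{enumerate}
\end{theorem}

We also use the \emph{local LYM inequality}, which follows by double counting. It says that the density of $\mathcal F$ in $\binom Xj$ is at most the density of any of its shadows, and at most the density of its supersets of any given size.

We identify an $\ell$-graph $G$ on a vertex set $V$ with its edge set. The \emph{link} of a vertex $v$ is $L(v)=\{e\setminus\{v\}:v\in e\in G\}$, and $\deg(v)=|L(v)|$. A \emph{clique} is a set all of whose $\ell$-subsets are edges, and a \emph{$j$-clique} is a clique of size $j$. A clique is \emph{isolated} if it contains every edge that meets it.

F\"uredi and Zhao \cite{FZ} began the study of shadows under a minimum degree condition. Their problem is the case $\ell=k-1$ of the following one, which is due to Liu, Lu and Zhang \cite{LLZ}.

\begin{problem}\label{P1}
Let $k>\ell\ge2$ and $n>t\ge k-1$ be integers. Minimize $|\partial_\ell\mathcal F|$ over all $k$-graphs $\mathcal F$ on $n$ vertices with minimum degree at least $\binom t{k-1}$.
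\end{problem}

Passing from $\mathcal F$ to its $\ell$-shadow, and from an $\ell$-graph to its family of $k$-cliques, gives an equivalent form.

\begin{problem}\label{P2}
Call an $\ell$-graph \emph{admissible} if each vertex lies in at least $\binom t{k-1}$ cliques of size $k$. Minimize the number of edges of an admissible $\ell$-graph on $n$ vertices.
\end{problem}

We work with Problem \ref{P2} and call its minimizers \emph{extremal}. An isolated $K^\ell_{t+1}$ in an extremal $\ell$-graph reduces the problem from $n$ to $n-t-1$ vertices, so one wants to know how large $n$ must be for such a clique to appear. For $(k,\ell)=(3,2)$, F\"uredi and Zhao \cite{FZ} found one in every extremal graph with $n>\frac14(t+1)^2(t+2)$. Liu, Lu and Zhang \cite{LLZ2} lowered this bound to $(1+\sqrt{928/33}+o(1))t^2$. For general $k$ and $\ell$ they proved the following theorem and proposed a linear bound.

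\begin{theorem}[\cite{LLZ}]\label{old}
If $n>\frac14(t+1)^2\binom{t-1}{\ell-2}+3t+1$, then some extremal $\ell$-graph has an isolated $K^\ell_{t+1}$.
\end{theorem}

\begin{conjecture}[\cite{LLZ}]\label{conj}
For all $k>\ell\ge2$ there is a $C$ such that every extremal $\ell$-graph with $n>Ct$ has an isolated $K^\ell_{t+1}$.
\end{conjecture}

Throughout, implied constants depend only on $k$, $\ell$ and any parameter shown as a subscript. We put
\[
m=t+1,\qquad d_j=\binom t{j-1},\qquad \theta=\frac{\ell(\ell-1)}{k(k-1)},\qquad \lambda=\ell-1-\theta(k-1)=\frac{(\ell-1)(k-\ell)}k.
\]
The \emph{excess} of a vertex $v$ of an admissible $G$ is $x_v=\deg(v)/d_\ell-1$. By Theorem \ref{KK}(ii), $x_v\ge0$, and equality holds only if all edges at $v$ lie in one $m$-clique. Let $x(G)=\sum_vx_v=\ell|G|/d_\ell-n$, and let $x^*(n)$ be the value of $x(G)$ for an extremal $G$. The second construction below explains why Conjecture \ref{conj} fails. It distributes the remainder of $n$ modulo $m$ over many components.

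\begin{lemma}\label{constr}
We have $x^*(n)\le m$ for all $n\ge m$. If $Q\ge j\ge1$, then $x^*(Qm+kj)\le\lambda kj+O(j/m)$.
\end{lemma}

\begin{proof}
For the first bound, cover the vertices by $\lceil n/m\rceil$ cliques of size $m$.

For the second, take the $\ell$-graph of independent $\ell$-sets of a cycle of length $N=m+k$ (the stable sets of Schrijver \cite{Sch}). Each vertex of the cycle lies in $\binom{N-i-1}{i-1}$ independent $i$-sets. Taking $i=k$ shows that this $\ell$-graph is admissible. Taking $i=\ell$ shows that its total excess is
\[
(m+k)\left(\binom{t+k-\ell}{\ell-1}\Big/\binom t{\ell-1}-1\right)=\lambda k+O(1/m).
\]
Now take $j$ disjoint copies of it together with $Q-j$ copies of $K^\ell_m$.
\end{proof}

Our first main result replaces the order $t^\ell$ in Theorem \ref{old} by $t^2$.

\begin{theorem}\label{upper}
For all $k>\ell\ge2$ there is a $C$ such that the following hold for all integers $n>t\ge k-1$.
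\begin{enumerate}
\item[(i)] In every extremal $\ell$-graph, all but at most $Ct^2$ vertices have degree exactly $\binom t{\ell-1}$.
\item[(ii)] If $n>Ct^2$, then some extremal $\ell$-graph has an isolated $K^\ell_{t+1}$.
\item[(iii)] If $n>Ct^3$, then every extremal $\ell$-graph has an isolated $K^\ell_{t+1}$.
\end{enumerate}
For $(k,\ell)=(3,2)$, the conclusion of \textup{(ii)} holds whenever $n>\frac29(t+1)^2+3t+5$.
\end{theorem}

The second shows that the order in (ii) is best possible, and that Conjecture \ref{conj} is false for every pair $(k,\ell)$.

\begin{theorem}\label{lower}
For all $k>\ell\ge2$ there is a $c>0$ with the following property. For every sufficiently large $t$ there is an $n\ge ct^2$ such that no extremal $\ell$-graph on $n$ vertices has an isolated $K^\ell_{t+1}$.
\end{theorem}

For $k$-graphs, the two theorems combine as follows.

\begin{theorem}
Let $n_{k,\ell}(t)$ be the least integer such that, for every $n>n_{k,\ell}(t)$, some minimizer in Problem \ref{P1} has an isolated $K^k_{t+1}$. Then $n_{k,\ell}(t)=\Theta(t^2)$ for all fixed $k>\ell\ge2$.
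\end{theorem}

\section{A useful partition}

In this section we divide an admissible $\ell$-graph into nearly complete clusters and bound its excess in terms of this partition. We need two known results.

\begin{theorem}[Keevash {\cite[Theorem 2]{Ke}}]\label{stab}
For every $\eps>0$ and $j\ge1$ there is a $\delta>0$ such that, if a $j$-graph has $\binom yj$ edges and more than $(1-\delta)\binom y{j+1}$ copies of $K^j_{j+1}$, then some set of $\lceil y\rceil$ vertices contains all but at most $\eps\binom yj$ of its edges.
\end{theorem}

\begin{theorem}[Shearer's inequality \cite{CGFS}; see also \cite{FK}]\label{shearer}
Let $\mathcal A$ be a finite set of $j$-tuples, and let $\mathcal A_I$ be its projection to the positions in $I\subseteq[j]$. If weights $\omega_I\ge0$ satisfy $\sum_{I\ni i}\omega_I\ge1$ for every $i$, then $|\mathcal A|\le\prod_I|\mathcal A_I|^{\omega_I}$.
\end{theorem}

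\begin{lemma}\label{count}
Let $v\in A\subseteq V$. Suppose that $v$ lies in $d$ edges, of which $b$ are not contained in $A$. Let $N_i$ be the number of $k$-cliques that contain $v$ and have at least $i$ vertices outside $A$.
\begin{enumerate}
\item[(i)] $N_1=O\big(b\,d^{\frac{k-\ell}{\ell-1}}\big)$ and $N_2=O\big(b^{\frac\ell{\ell-1}}d^{\frac{k-\ell-1}{\ell-1}}\big)$.
\item[(ii)] If $\ell\ge3$, then $N_1=O\big(b^{\frac{k-2}{\ell-2}}\big)$ and $N_2=O(b^\omega)$, where $\omega=\max\{\frac{k-1}{\ell-1},\frac{k-3}{\ell-2}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write each clique counted by $N_i$, with $v$ removed, as a $(k-1)$-tuple in which $i$ marked positions hold vertices outside $A$. A projection to $\ell-1$ positions has size $O(d)$. It has size $O(b)$ if one of these positions is marked. We apply Theorem \ref{shearer}.

For (i), give weight $1/(\ell-1)$ to each of the $k-1$ cyclic intervals of length $\ell-1$. One marked position meets $\ell-1$ of the intervals, and two consecutive marked positions meet $\ell$ of them.

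For $N_1$ in (ii), spread total weight $(k-2)/(\ell-2)$ evenly over the $(\ell-1)$-sets containing the marked position. For $N_2$ with $k\le2\ell-1$, use the cyclic intervals and place the two marks as far apart as possible, so that every interval contains a mark. For $k\ge2\ell$, spread total weight $(k-3)/(\ell-2)\ge2$ evenly over the $(\ell-1)$-sets containing exactly one mark.
\end{proof}

\begin{lemma}\label{part}
For every $\eta>0$ there is a $\delta>0$ such that, for large $t$, the vertex set of every admissible $G$ can be partitioned into a set $Z$ and \emph{clusters} $C_1,C_2,\dots$ with the following properties.
\begin{enumerate}
\item[(i)] $|C_i|=m+r_i$, where $|r_i|\le\eta m$.
\item[(ii)] Each vertex of $C_i$ lies in at most $\eta d_\ell$ edges not contained in $C_i$.
\item[(iii)] $\sum_{z\in Z}x_z\ge\delta|Z|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $1/t\ll\delta\ll\delta_1\ll\eps_1\ll\eps_2\ll\eta$. Call $v$ \emph{good} if $x_v\le\delta_1$, and \emph{bad} otherwise. Say that $v$ is \emph{$\eps$-close} to an $m$-set $S$ if $|L(v)\triangle\binom S{\ell-1}|\le\eps d_\ell$.

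Let $v$ be good. By Theorem \ref{KK}(ii), $L(v)$ has at least $\binom t\ell$ copies of $K^{\ell-1}_\ell$. So, by Theorem \ref{stab}, $v$ is $\eps_1$-close to an $m$-set $S_v\ni v$. By Lemma \ref{count}(i), all but $O(\eps_1d_k)$ of the $k$-cliques at $v$ lie in $S_v$, and hence $G[S_v]$ has density $1-O(\eps_1)$. It follows that all but $\eps_2m/2$ of the good vertices in $S_v$ are $\eps_2$-close to $S_v$. Let $C(v)$ be the set of those that are.

Call a good vertex $v$ \emph{central} if $S_v$ has at most $\eps_2m/2$ bad vertices. In that case $|C(v)|\ge(1-\eps_2)m$. Take a maximal list $v_1,v_2,\dots$ of central vertices for which the sets $C(v_i)$ are disjoint. For any central $v$, the set $C(v)$ meets some $C(v_i)$, so $v$ is $3\eps_2$-close to $S_{v_i}$. Form the clusters $C_i\supseteq C(v_i)$ by assigning each central vertex not yet covered to one such $i$. Let $Z$ consist of the remaining vertices.

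Each vertex of $C_i\setminus S_{v_i}$ forms at least $d_\ell/2$ edges with $(\ell-1)$-subsets of $C(v_i)$. Each vertex of $C(v_i)$ lies in at most $\eps_2d_\ell$ edges leaving $S_{v_i}$. Thus $|C_i\setminus S_{v_i}|\le2\eps_2m$, which gives (i) and (ii).

The set $Z$ consists of all bad vertices and some good vertices that are not central. Each of the latter lies in at least $\eps_2d_\ell/4$ edges containing a bad vertex. So there are at most $(4\ell/\eps_2)\sum_{z\text{ bad}}(1+x_z)$ of them. Since bad vertices have $x_z>\delta_1$, (iii) follows.
\end{proof}

Inside a cluster we need to compare the edge density with the clique density up to second order. The exponent $\theta$ below is the one that arises when all non-edges are caused by a sparse regular graph of forbidden pairs.

\begin{lemma}\label{dens}
For every $\eps>0$ there is an $\eta_0>0$ such that the following holds. Let $H$ be an $\ell$-graph on $N\ge1/\eta_0$ vertices. Let $q_v$ be the proportion of $k$-sets containing $v$ that are not cliques, and suppose that $q_v\le\eta_0$ for all $v$. If the numbers $q_v$ have mean $q$ and variance $\nu$, then the edge density of $H$ is at least
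\[
(1-q)^\theta-\eps q^2-O(\nu+q/N).
\]
\end{lemma}

\begin{proof}
We may assume $q>0$. Here $o(1)$ refers to $\eta_0\to0$. Let $y_1,\dots,y_k$ be independent uniform vertices. Put $f=0$ if they are distinct and do not form a clique, and $f=1$ otherwise. Let $\phi_j=\E[f\mid y_1,\dots,y_j]$. Then $1-\phi_1(v)$ equals $q_v$ times a factor $1-O(1/N)$ that does not depend on $v$. So, at the price of an error $O(q/N)$, we may redefine $q=1-p$, where $p=\E f$.

We use the Hoeffding decomposition \cite{Ho}. Put
\[
f_j=\sum_{I\subseteq[j]}(-1)^{j-|I|}\phi_{|I|}(y_I),\qquad w_j=\E f_j^2.
\]
The functions $f_{|I|}(y_I)$ are orthogonal, and their sum over $I\subseteq[j]$ is $\phi_j$. Thus $\E\phi_j^2=\sum_i\binom jiw_i$, with $w_0=p^2$ and $w_1\le\nu$. As $\E\phi_k^2=p$, we obtain
\begin{equation}\label{hoef}
\E\phi_\ell^2=p^2+\theta pq+O(w_1)-\Delta,\qquad\text{where }\ \Delta=\sum_{i\ge3}c_iw_i,\quad c_i=\theta\binom ki-\binom\ell i.
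\end{equation}
Note that $c_i>0$ for $3\le i\le k$. The non-edges of $H$ have density $O(q)$, and $\phi_\ell=O(1/N)$ on them. By the Cauchy--Schwarz inequality, the density of $H$ is therefore at least $p^2/\E\phi_\ell^2-O(q/N)$. Moreover,
\[
p^{-\theta}=1+\theta q/p-\tfrac12\theta(1-\theta)q^2+O(q^3).
\]
So \eqref{hoef} proves the lemma if $w_1\ge q^2$, and also if
\begin{equation}\label{goal}
\Delta\ge\big(\tfrac12\theta(1-\theta)-o(1)\big)q^2.
\end{equation}
We may thus assume that $w_1\le q^2$ and that $w_i=O(q^2)$ for $i\ge3$. Put $h=q/\binom k2$. The identity $3\binom j3+3\binom j4=\binom{\binom j2}2$ gives $3(c_3+c_4)h^2=\frac12\theta(1-\theta)q^2$. Hence \eqref{goal} follows once we show that $w_3$, and $w_4$ if $k\ge4$, are at least $(3-o(1))h^2$.

Let $g=1-\phi_2$. Our assumptions give $w_2=h+O(q^2)$, so $\E g^2=h+O(q^2)$. They also show that $1-f-\sum_{a<b}g(y_a,y_b)$ has second moment $O(q^2)$, because its components of order two cancel. Where $f=1$, the absolute value of this function is at least $g(y_1,y_2)$. Therefore
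\[
\E[g^2(1-g)]=\E[fg(y_1,y_2)^2]=O(q^2).
\]
Let $\Gamma$ be the graph of pairs with $g\ge1-\sqrt q$. The other pairs contribute $O(q^{3/2})$ to $\E g^2$, so $\Gamma$ has density $(1+o(1))h$. Let $d(v)$ be the degree of $v$ in $\Gamma$ divided by $N$. Then $d\le2(1-\phi_1)$, so $\E d^2=O(h^2)$.

If $e\ge2$ of the pairs among $y_1,y_2,y_3$ lie in $\Gamma$, then
\[
f_3=\phi_3-\sum\phi_2+\sum\phi_1-p\ge e-1-o(1).
\]
Since $(e-1)^2\ge\binom e2$, counting paths of length two gives $w_3\ge(3-o(1))\E d^2\ge(3-o(1))h^2$.

Now let $k\ge4$, and condition on $y_1y_2,y_3y_4\in\Gamma$. This event has probability $(1+o(1))h^2$. The conditional mean of $g(y_1,y_3)$ is $o(1)$, because
\[
\E[d(y_1)d(y_3)g(y_1,y_3)]\le\E[d(y_1)^2g(y_1,y_3)]\le\eta_0\E d^2.
\]
The conditional mean of $\phi_3(y_1,y_2,y_3)$ is also $o(1)$, because $\E_{y_3}[\phi_3\,d(y_3)]\le(\sqrt q\,\E d^2)^{1/2}=o(h)$ for every $y_1y_2\in\Gamma$. By symmetry, with conditional probability $1-o(1)$ we have $\phi_3=o(1)$ on all four triples and $\phi_2=1-o(1)$ on the other four pairs. In that case
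\[
f_4=\phi_4-\sum\phi_3+\sum\phi_2-\sum\phi_1+p\ge1-o(1).
\]
The three pairings of four positions give disjoint events of this kind. Hence $w_4\ge(3-o(1))h^2$.
\end{proof}

Fix a partition as in Lemma \ref{part}. An edge or clique is \emph{crossing} if it is not contained in a cluster. For $v\notin Z$, let $b_v=\beta_vd_\ell$ be the number of crossing edges at $v$, and let $\kappa_vd_k$ be the number of crossing $k$-cliques at $v$. Put
\[
x_Z=\sum_{z\in Z}x_z,\qquad B=\sum_{v\notin Z}\beta_v,\qquad R=\sum_{v\notin Z}\beta_v^{\ell/(\ell-1)}.
\]
Call a set \emph{simple} if it has one vertex in $Z$ and all its other vertices in one cluster. Let $Pd_k$ be the number of simple $k$-cliques, and $P'd_\ell$ the number of simple edges.

Suppose that a crossing $k$-clique is neither simple nor contained in $Z$. Then it has a vertex in some cluster and at least two vertices outside that cluster. By Lemma \ref{count}(i), there are $O(Rd_k)$ such cliques, and
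\begin{equation}\label{kappa}
\kappa_v=O(\beta_v),\qquad\sum_{v\notin Z}\kappa_v=(k-1)P+O(R).
\end{equation}

\begin{lemma}\label{main}
If $\eta$ is sufficiently small and $t$ is sufficiently large, then
\begin{equation}\label{fine}
x(G)\ge x_Z+B-\theta(k-1)P+\lambda\sum_ir_i+\frac\lambda{4m}\sum_ir_i^2-O\Big(R+\frac{B+\sum_i|r_i|}m\Big),
\end{equation}
where the implied constant does not depend on $\eta$. Moreover,
\begin{equation}\label{crude}
|Z|+B+\sum_i|r_i|=O_\eta(x(G)).
\end{equation}
\end{lemma}

\begin{proof}
Let $C$ be a cluster of size $N=m+r$, and put $\rho=r/m$. Then $\binom{N-1}{j-1}/d_j=(1+\rho)^{j-1}(1+O(|\rho|/m))$ for $j\le k$. Suppose that $v\in C$ lies in $(1-y_v)d_k$ of the $k$-cliques inside $C$. Then $y_v\le\kappa_v$ and $|y_v|=O(\eta)$. We use bars for averages over $C$.

Apply Lemma \ref{dens} to $G[C]$, with $\eps$ small in terms of $k$ and $\ell$. Here $1-q_v=(1-y_v)d_k/\binom{N-1}{k-1}$, so $q_v=O(\eta)$, $q=O(|\rho|+|\bar y|)$ and $\nu=O(\overline{y^2})$. The average of $1+x_v-\beta_v$ over $C$ is therefore at least
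\[
(1+\rho)^\lambda(1-\bar y)^\theta-O(\eps\rho^2)-O\big(\overline{y^2}+(|\rho|+|\bar y|)/m\big).
\]
Subtract $1$ and multiply by $N=m(1+\rho)$. We have $(1+\rho)^{1+\lambda}-1-\rho\ge\lambda\rho+\lambda\rho^2/2$ for small $|\rho|$, and $|\rho\bar y|\le\eps\rho^2+\overline{y^2}/\eps$. With $\eps$ now fixed, this gives
\[
\sum_{v\in C}(x_v-\beta_v)\ge\lambda r+\frac{\lambda r^2}{4m}-\sum_{v\in C}\Big(\theta y_v+O\big(y_v^2+|y_v|/m\big)\Big)-O(|r|/m).
\]
In the sum on the right, a term with $y_v\le0$ is at most $0$. A term with $y_v>0$ is at most $\theta\kappa_v+O(\beta_v^2+\beta_v/m)$. Summing over the clusters and using \eqref{kappa} gives \eqref{fine}.

If $r<0$, then $\kappa_v\ge y_v\ge|\rho|$ for every $v\in C$. So the negative $r_i$ have total absolute value $O(P+R)$. By local LYM, $P=O(P')$, and $P'\le|Z|+x_Z=O_\eta(x(G))$ by Lemma \ref{part}(iii). Finally, $R\le\eta^{1/(\ell-1)}B$. Substituting these bounds into \eqref{fine} gives \eqref{crude}.
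\end{proof}

\section{Proof of Theorem \ref{upper}}

We begin with a variant of the antilexicographic compression of Liu, Lu and Zhang \cite{LLZ}. Let $V$ be partitioned into $X$ and $Y$, where $X$ is ordered and split into consecutive \emph{blocks} of size $m$. Let $F$ be the first block. Given an $\ell$-graph $H$ on $V$, define $\mathcal C(H)$ as follows.
\begin{enumerate}
\item[(i)] The edges inside $Y$ are kept.
\item[(ii)] The edges inside $X$ are replaced by the $\ell$-subsets of the blocks.
\item[(iii)] For each $T\subseteq Y$ with $0<|T|<\ell$, the family $\{S\subseteq X:T\cup S\in H\}$ is replaced by the initial segment of the same size.
\end{enumerate}

\begin{lemma}\label{compress}
Each $u\in Y$ lies in an $m$-clique of $\mathcal C(H)$, or lies in at least as many $k$-cliques of $\mathcal C(H)$ as of $H$.
\end{lemma}

\begin{proof}
Let $u\in T\subseteq Y$ and $j=k-|T|\ge1$. Let $\mathcal I\subseteq\binom Xj$ be the initial segment whose size is the number of $k$-cliques of $H$ meeting $Y$ exactly in $T$. By Theorem \ref{KK}(i), for every $S\in\mathcal I$, all $\ell$-subsets of $T\cup S$ that meet $T$ are edges of $\mathcal C(H)$. If $j<\ell$ or $\mathcal I\subseteq\binom Fj$, then all these sets $T\cup S$ are cliques. Otherwise $j\ge\ell$ and $\mathcal I\supseteq\binom Fj$, so $T\cup F$ is a clique. The lemma follows by summing over $T$.
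\end{proof}

Now fix $\eta$ small in terms of $k$ and $\ell$. Let $t$ be large, let $G$ be extremal, and partition it by Lemma \ref{part}. Lemma \ref{constr} and \eqref{crude} give
\begin{equation}\label{bounds}
|Z|=O(t),\qquad\sum_i|r_i|=O(t),\qquad\sum_{v\notin Z}b_v=O(t^\ell).
\end{equation}
Call a cluster \emph{exact} if it has size $m$. The next lemma is the main step. Its proof deletes crossing edges at exact clusters and then restores the lost cliques more cheaply.

\begin{lemma}\label{key}
Let $\ell\ge3$. There are $\eps,\zeta>0$, depending only on $k$ and $\ell$, with the following property. Let $1\le s\le\eps t$ and $b=s^{\ell-2}$. Let $X$ be a union of exact clusters with $|X|\ge t^2$, and let $Y=V\setminus X$. Suppose that $W=\{w\in X:b_w\le b\}$ contains at least half of each cluster in $X$. Then
\[
\sum_{w\in W}b_w=O\big(|Y|\,b^{1-\zeta}+tsb\big).
\]
\end{lemma}

\begin{proof}
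Let $\xi=5^{-k}$, and choose constants $\eps\ll p\ll\xi$. Let $\Sigma$ be the number of crossing edges that meet $W$, so that $\sum_{w\in W}b_w\le\ell\Sigma$.

Suppose that a cluster $A\subseteq X$ has $\mu_A$ non-edges, and let $w\in A\cap W$. Exactly $d_k$ of the $k$-subsets of $A$ contain $w$, and $\Omega(\mu_At^{k-\ell-1})$ of these are not cliques. So $w$ lies in at least that many crossing $k$-cliques. By Lemma \ref{count}(ii), it lies in $O(b_ws^{k-\ell})$ of them. Summing over $w\in W$, we find
\begin{equation}\label{mu}
\mu:=\sum_{A\subseteq X}\mu_A=O\big((s/t)^{k-\ell}\Sigma\big)\le\xi p\Sigma/16.
\end{equation}

\medskip\noindent\textbf{Step 1: Deleting and compressing.}
For $u\in Y$, let $L_u$ be the family of members of $L(u)$ contained in $X$. Let $a_u$ be the number of them that meet $W$. If some $w\in W$ lies in more than $p|L_u|$ members of $L_u$, put $W_u=\{w\}$. Otherwise let $W_u$ be a minimal subset of $W$ that meets at least $pa_u$ members. Let $a_u^*$ be the number of members that meet $W_u$. Then $a_u^*\ge pa_u$ in both cases, and $a_u^*\le2p|L_u|$ in the second case.

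Form $H$ from $G$ by deleting all edges that meet $W$ and have at least two vertices in $Y$, and all edges $\{u\}\cup S$ such that $u\in Y$ and $S\in L_u$ meets $W_u$. Let $G_1=\mathcal C(H)$. The crossing edges inside $X$ disappear in the compression, so
\begin{equation}\label{G1}
|G_1|\le|G|+\mu-\Sigma+\sum_{u\in Y}(a_u-a_u^*),\qquad\text{and}\qquad\sum_{u\in Y}a_u\le\Sigma.
\end{equation}

A $k$-clique of $G$ that meets $Y$ and is not a clique of $H$ is \emph{lost}. It is of the \emph{first kind} if it has just one vertex in $Y$, and of the \emph{second kind} otherwise. By Lemma \ref{compress}, we can make $G_1$ admissible by adding edges so that each $u\in Y$ gains as many $k$-cliques as it lost, or lies in an $m$-clique.

The initial segments for $|T|\ge2$ use only the first $|X\setminus W|\le|X|/2$ vertices of $X$. Those for $|T|=1$ use only the first $O(t^{3/2})$ vertices, since all degrees are $O(t^\ell)$ and $\ell\ge3$. So the last two blocks are isolated in $G_1$. We reserve two vertices $w_0,w_1$ in one of them, and call the other block $F'$.

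By joining $u$ to all $(\ell-1)$-subsets of a suitable subset of $F'$, we can give $u$ any prescribed number $D\ge1$ of new $k$-cliques, or else put it in an $m$-clique. This takes $O(D^\gamma)$ edges, where $\gamma=(\ell-1)/(k-1)$. We call it a \emph{direct repair}. Two direct repairs at the same vertex are carried out as one, which is harmless because $D^\gamma$ is subadditive.

\medskip\noindent\textbf{Step 2: Cliques of the first kind.}
Suppose that $u$ lost $D_u>0$ cliques of the first kind. Order $W_u$. For $w\in W_u$, let $\mathcal K_w$ be the family of $(k-2)$-sets $S$ such that $S\cup\{u,w\}$ is one of these cliques and $w$ is its first vertex in $W_u$. Ignore the empty families, write $|\mathcal K_w|=\binom{y_w}{k-2}$ with $y_w\ge k-2$, and let $y=\max_wy_w$.

Adding $w$ to the members of $\partial_{\ell-2}\mathcal K_w$ gives members of $L_u$, and these are distinct for distinct $w$. By Theorem \ref{KK}(ii), $\binom{y_w}{\ell-2}\le b$ and $\sum_w\binom{y_w}{\ell-2}\le a_u^*$. Thus
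\begin{equation}\label{Du}
y=O(s),\qquad\binom y{k-2}\le D_u\le a_u^*\binom y{k-2}\Big/\binom y{\ell-2}.
\end{equation}
If $y<p^{-2}$, then $D_u=O(a_u)$, and we postpone this loss to Step 3. Assume that $y\ge p^{-2}$.

The $(\ell-1)$-shadow of the largest $\mathcal K_w$ lies in $L_u$ and avoids $w$. So, in both cases of the definition of $W_u$, at least $(1-2p)\binom y{\ell-1}$ members of $L_u$ survive in $H$. Let $F_\sigma$ denote the set of the first $\sigma$ vertices of $F$. It follows that $\{u\}\cup F_\sigma$ is a clique of $G_1$ for some $\sigma$ of the form $\lceil(1+p)^i\rceil$ with $(1-O(p))y\le\sigma\le y$. We place $u$ in \emph{class} $\sigma$. Put $\alpha=\binom\sigma{k-2}$, $\beta=\binom\sigma{\ell-2}$ and $g_u=D_u/\alpha$. By \eqref{Du},
\begin{equation}\label{gu}
g_u\ge1,\qquad g_u\beta\le(1+O(p))a_u^*.
\end{equation}
In the last two estimates involving $O(p)$, the constants are independent of $p$.

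We treat each class by the following process, in which every new edge serves at least two vertices. Each vertex of the class starts with credit $0$, and it is \emph{active} while its credit is less than $(g_u-\xi)\alpha$. Let $U$ be the current set of active vertices. If $U\cup F_\sigma$ is a clique, stop. Otherwise take a minimal $T\subseteq U$ such that $T\cup F_\sigma$ is not a clique. Every non-edge in $T\cup F_\sigma$ contains $T$, and $j=|T|$ satisfies $2\le j\le\ell$. Add all these non-edges, and write their number as $\pi\binom\sigma{\ell-j}$. By local LYM, this creates at least $\pi\binom\sigma{k-j}$ new $k$-cliques containing $T$. Give each vertex of $T$ the credit $\pi\binom\sigma{k-j}\le\alpha$, and charge it for a $1/j$ share of the new edges. The ratio of charge to credit is
\[
\frac1j\binom\sigma{\ell-j}\Big/\binom\sigma{k-j}\le\frac\beta{2\alpha}.
\]
When the process stops, each vertex $u$ of the class is in one of three situations.

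\emph{Its credit is at least $g_u\alpha$.} Then its loss is repaired. Its credit is less than $(g_u+1-\xi)\alpha$, so its charge is at most $\frac12(g_u+1-\xi)\beta\le(1-\xi/2)g_u\beta$.

\emph{It is inactive, with credit less than $g_u\alpha$.} Its charge so far is at most $g_u\beta/2$. Make $\{u,w_0\}\cup F_{\lfloor\sigma/4\rfloor}$ a clique. This gives $u$ at least $\xi\alpha$ further $k$-cliques, and it uses at most $\beta/4$ edges containing $u$. The new edges not containing $u$ are shared by all vertices of all classes, and there are $O(s^{\ell-1})$ of them in total.

\emph{It is still active.} Its charge so far is at most $g_u\beta/2$. If $|U|\ge m$, then $u$ lies in an $m$-clique. Otherwise we use a direct repair, whose cost is
\[
O(D_u^\gamma)=O\big((g_u\beta)^\gamma(\sigma^{\ell-1})^{1-\gamma}\big)\le g_u\beta/4+O(\sigma^{\ell-1}).
\]
This happens for fewer than $m$ vertices of each class.

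The values of $\sigma$ grow geometrically and are $O(s)$, and $s^{\ell-1}=sb$. By \eqref{gu}, the number of edges added in Step 2 is therefore at most
\begin{equation}\label{step2}
(1-\xi/4)\sum_{u\in Y}a_u^*+O(tsb).
\end{equation}

\medskip\noindent\textbf{Step 3: The remaining losses.}
Let $D_u'$ be the number of cliques of the second kind lost by $u$, plus any postponed loss. Each clique of the second kind contains a vertex of $W$ and two vertices outside its cluster. So Lemma \ref{count}(ii) gives $\sum_uD_u'=O(\Sigma b^{\omega-1})$. Put $D=\Lambda b^{(\omega-1)/(1-\gamma)}$, where $\Lambda$ is a large constant. Direct repairs at all $u$ with $D_u'>D$ cost
\begin{equation}\label{step3}
O\Big(D^{\gamma-1}\sum_uD_u'\Big)=O(\Lambda^{\gamma-1}\Sigma)\le\xi p\Sigma/16.
\end{equation}
It remains to give $D$ new $k$-cliques to every other vertex of $Y$. Let $\tau$ be the least positive integer with $\binom\tau{k-2}\ge2D$. Then $\tau^{\ell-2}=O(b^{1-\zeta})$, where
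\[
1-\zeta=\frac{(\omega-1)(\ell-2)}{(1-\gamma)(k-2)}=\max\left\{\frac{(k-1)(\ell-2)}{(k-2)(\ell-1)},\ \frac{(k-1)(k-\ell-1)}{(k-2)(k-\ell)}\right\}<1.
\]
In particular, $\tau=O(s)$ and $\tau=o(t)$. A direct repair of size $D$ costs $O(\tau^{\ell-1})$. By \eqref{bounds}, the vertices of $Z$ can thus be repaired with $O(tsb)$ edges.

For a cluster $C\subseteq Y$, choose a uniformly random $\tau$-set $J\subseteq C$. Join $w_1$ to every $(\ell-1)$-subset of $C$ with at most one vertex outside $J$. This takes $O(m\tau^{\ell-2})$ edges. Let $u\in C$. By \eqref{kappa} and local LYM, at least three quarters of the $(k-2)$-sets $S\subseteq C$ form a $(k-1)$-clique with $u$. Each such $S$ inside $J$ gives a new $k$-clique $S\cup\{u,w_1\}$.

The number of these cliques has mean at least $\frac34\binom\tau{k-2}$. Its variance is $O(\tau^{2k-5})$, since the events $S\subseteq J$ are negatively correlated for disjoint sets $S$. By Chebyshev's inequality, the number is less than $D$ with probability $O(1/\tau)$. Fix a $J$ for which only $O(m/\tau)$ vertices fail, and repair those directly. The total cost over all clusters in $Y$ is $O(|Y|\tau^{\ell-2})=O(|Y|b^{1-\zeta})$.

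\medskip
We have now obtained an admissible $\ell$-graph, and it has at least $|G|$ edges. By \eqref{mu}, \eqref{G1}, \eqref{step2} and \eqref{step3},
\[
\Sigma-\sum_ua_u+\frac\xi4\sum_ua_u^*\le\frac{\xi p}8\Sigma+O\big(|Y|b^{1-\zeta}+tsb\big).
\]
The left side is at least $\xi p\Sigma/4$, because $a_u^*\ge pa_u$ and $\sum_ua_u\le\Sigma$. The lemma follows.
\end{proof}

\begin{claim}\label{pure}
All but $O(t^2)$ vertices $w$ of $G$ lie in exact clusters and have $b_w=0$.
\end{claim}

\begin{proof}
By \eqref{bounds}, the number $n_0$ of vertices outside exact clusters is $O(t^2)$. For $\ell=2$, the last bound in \eqref{bounds} completes the proof.

Let $\ell\ge3$, and let $i_0$ be the largest integer with $2^{i_0}\le(\eps t)^{\ell-2}$. For $-1\le i\le i_0$, put
\[
\Phi_i=n_0+\sum_{A\text{ exact}}\min\big\{m,\ 2|\{w\in A:b_w>2^i\}|\big\}.
\]
We have $\Phi_{i_0}=O(t^2)$ by \eqref{bounds}, and it suffices to show that $\Phi_{-1}=O(t^2)$. For $i\ge0$, let $X_i$ be the union of the exact clusters whose term in $\Phi_i$ is less than $m$. Then $|V\setminus X_i|\le\Phi_i$, and
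\[
\Phi_{i-1}-\Phi_i\le2\,|\{w\in X_i:2^{i-1}<b_w\le2^i\}|.
\]
As long as $|X_i|\ge t^2$, Lemma \ref{key} with $b=2^i$ gives
\[
\Phi_{i-1}\le\big(1+O(2^{-\zeta i})\big)\Phi_i+O\big(t\,2^{i/(\ell-2)}\big).
\]
The product of the factors is bounded, and the additive terms sum to $O(t^2)$. So $\Phi_i$ remains $O(t^2)$ as $i$ decreases from $i_0$. If we reach an $i$ with $|X_i|<t^2$, then $\Phi_{-1}\le n\le\Phi_i+t^2=O(t^2)$ as well.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{upper}.}
If $t$ is bounded, then by Lemma \ref{constr} only $O(1)$ vertices have positive excess or share an edge with such a vertex. Every other vertex lies in an isolated $m$-clique. So, by increasing $C$, we may assume in (i)--(iii) that $t$ is large.

If a vertex $w$ of an exact cluster has $b_w=0$, then the cluster is a clique and $\deg(w)=d_\ell$. Thus Claim \ref{pure} gives (i). It also shows that all but $O(t^3)$ vertices lie in exact clusters that meet no crossing edge, which gives (iii).

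For (ii), Claim \ref{pure} provides two exact clusters $A,A'$, each with at most $m/2$ vertices on crossing edges. Both are cliques. Split $A\cup A'$ into two new $m$-sets, the first of which contains all those vertices. Replace the cliques on $A$ and $A'$ by cliques on the new sets. The number of edges does not increase, and no $k$-clique with a vertex outside $A\cup A'$ is destroyed. The result is extremal, and the second new clique is isolated.

Finally, let $(k,\ell)=(3,2)$ and $n>\frac29m^2+3m+2$. Write $n=Qm+r$ with $0\le r<m$, and let $M=\sum_v(\deg(v)-t)$ for an extremal $G$. If $r\ge2m/3$, compare $G$ with $Q+1$ cliques of size $m$, two of which share $m-r$ vertices. This gives $M\le r(m-r)\le\frac29m^2$. Otherwise write $r=3j+i$ with $0\le i\le2$. Compare $G$ with the disjoint union of $j$ complements of the $(m+3)$-cycle, one $K_{m+i}$, and $Q-j-1\ge0$ copies of $K_m$. This gives
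\[
M\le j(m+3)+i(m+i)\le\tfrac29m^2+2m+2.
\]
In both cases $n>M+m$. Hence some vertex has degree $t$, and it lies in an $m$-clique $A$. At most $M$ vertices outside $A$ have a neighbor in $A$ or have degree above $t$. So there is an $m$-clique $A'$ disjoint from $A$. Apply Lemma \ref{compress} with blocks $A$ and $A'$, in this order. Every vertex of $Y$ that now has a neighbor in $A'$ is adjacent to all of $A$. We may therefore delete all edges between $Y$ and $A'$, and this isolates $A'$.\qed

\section{Proof of Theorem \ref{lower}}

Choose $1/t\ll\eps\ll\delta\ll\eta\ll1$, where $\delta$ is given by Lemma \ref{part}. Put $j=\lfloor\eps m\rfloor$ and $r=kj$.

\begin{claim}\label{many}
If $Q\ge1$ and $x^*(Qm+r)\le x^*(jm+r)$, then $Q=\Omega_\eta(r)$.
\end{claim}

\begin{proof}
Let $G$ be extremal on $Qm+r$ vertices, and partition it by Lemma \ref{part}. By Lemma \ref{constr},
\begin{equation}\label{assume}
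x(G)\le\lambda r+O(r/m).
\end{equation}
So \eqref{crude} gives $|Z|+B+\sum_i|r_i|=O_\eta(r)$. As $\eps$ is small, there are exactly $Q$ clusters, and $|Z|+\sum_ir_i=r$.

Write $\beta_v=\beta_v'+\beta_v''$, where $\beta_v'$ accounts for the simple edges at $v$. Write $B=B'+B''$ accordingly, so that $B'=(\ell-1)P'$. Apply local LYM to the link of each $z\in Z$ in each cluster, and then use the inequality of arithmetic and geometric means. This gives
\[
(\ell-1)P\le B'+O\Big(\sum_i\frac{|r_i|+1}m\sum_{v\in C_i}\beta_v\Big)\le B'+\frac\lambda{8m}\sum_ir_i^2+O(R+B/m).
\]
Each $z\in Z$ lies in at least $d_k$ cliques of size $k$, and at most $\binom{|Z|}{k-1}$ of them are inside $Z$. By the count preceding \eqref{kappa},
\[
P\ge|Z|-O(|Z|^2/m+R).
\]
Since $\theta(k-1)=\ell-1-\lambda$, substituting these two bounds into \eqref{fine} yields
\begin{equation}\label{almost}
x(G)\ge\lambda r+x_Z+B''+\frac\lambda{8m}\sum_ir_i^2-O(|Z|^2/m+R)-O_\eta(r/m).
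\end{equation}
We have $\beta_v'=O(|Z|/m)$ and $\beta_v''\le\eta$ for every $v\notin Z$. Hence
\[
R=O\big((|Z|/m)^{1/(\ell-1)}B'+\eta^{1/(\ell-1)}B''\big).
\]
Here $|Z|/m=O_\eta(\eps)$, and both $|Z|$ and $B'$ are $O_\eta(x_Z)$. By the choice of $\eta$ and $\eps$, the term $O(|Z|^2/m+R)$ in \eqref{almost} is at most $x_Z/2+B''$. Comparing \eqref{almost} with \eqref{assume}, we conclude that
\[
|Z|+\frac1m\sum_ir_i^2=O_\eta(r/m).
\]
In particular, $\sum_ir_i=r-|Z|\ge r/2$. The Cauchy--Schwarz inequality now gives $r^2/(4Q)\le\sum_ir_i^2=O_\eta(r)$, as required.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{lower}.}
Let $Q$ be the least positive integer with $x^*(Qm+r)\le x^*(jm+r)$, and put $n=Qm+r$. By Claim \ref{many}, $Q\ge2$ and $n\ge ct^2$ for some $c=c(k,\ell)>0$. The choice of $Q$ gives $x^*(n-m)>x^*(n)$. If an extremal $\ell$-graph on $n$ vertices had an isolated $m$-clique, then deleting that clique would give $x^*(n-m)\le x^*(n)$, a contradiction.\qed

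\section{Conclusion}

Theorems \ref{upper} and \ref{lower} determine the order of $n_{k,\ell}(t)$ for all $k>\ell\ge2$. Theorem \ref{lower} also shows that the quadratic bound of \cite{LLZ2} has the correct order.

Liu, Lu and Zhang \cite{LLZ} further asked whether, for real $t$ and $n\ge Ct$, every extremal hypergraph has a component with $\lceil t\rceil+1$ or $\lceil t\rceil+2$ vertices. The answer is no, already for $(k,\ell)=(3,2)$ and integer $t$. An admissible graph on $t+2$ vertices is $K_{t+2}$ with at most one edge removed, so it has $\sum_v(\deg(v)-t)\ge t$. For $t\ge3$, three such components have more edges than the complement of a $(t+4)$-cycle together with two copies of $K_{t+1}$. So an extremal graph from Theorem \ref{lower} has at most two of them. Deleting these leaves an extremal graph on $\Omega(t^2)$ vertices with no component of either size.

Two questions are not settled here. For the property that \emph{every} extremal $\ell$-graph has an isolated clique, our results place the threshold only between $ct^2$ and $Ct^3$. For $(k,\ell)=(3,2)$ it is quadratic by \cite{LLZ2}, and we expect the same in general.

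\begin{conjecture}
For all $k>\ell\ge2$ there is a $C$ such that every extremal $\ell$-graph with $n>Ct^2$ has an isolated $K^\ell_{t+1}$.
\end{conjecture}

We have also not determined the leading constant of $n_{k,\ell}(t)$. For $(k,\ell)=(3,2)$, complements of cycles do better than two overlapping cliques until the remainder reaches about $2t/3$. At that point they occupy about $2t^2/9$ vertices, which matches the upper bound in Theorem \ref{upper}.

\begin{problem}
Is $n_{3,2}(t)=(2/9+o(1))t^2$?
\end{problem}

\end{document}
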